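\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\hP}{\widehat\Phi}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Almost Sure Stabilization\\
for LQ Systems with a Hidden Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns a theorem of Bercu, Dufour, and Yin, which states that a
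filtered Riccati feedback stabilizes almost surely a linear system modulated by
a hidden Markov chain. We give a short proof that does not use the dynamics of
the filter. The feedback is a conditional mean, and the hypothesis of the
theorem bounds the corresponding conditional variance. Once this is observed,
It\^o's formula for a quadratic form and the Borel--Cantelli lemma suffice. The
proof needs no irreducibility and gives the stronger conclusion
$|X(t)|=O(\sqrt t\,\log t)$ almost surely.

\medskip
\noindent{\bf Key words.} Hidden Markov chain, adaptive control, pathwise
stabilization, maximal inequality.
\end{abstract}

\section{Introduction}
The subject of this note is the growth of the sample paths of the controlled
system
\[
dX(t)=[A_{\al(t)}X(t)+B_{\al(t)}U(t)]\,dt+dW(t),
\]
in which the controller sees the state $X$ but not the finite Markov chain
$\al$. If $\al$ were visible, linear quadratic (LQ) theory would supply one
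linear feedback for each regime, through coupled Riccati equations \cite{JC}.
When $\al$ is hidden, it is natural to average these feedbacks, using as weights
the conditional probabilities of the regimes given by the Wonham filter
\cite{W}. The question is whether this average stabilizes the system.

Stabilization with a hidden chain has mostly been studied through second
moments. Dufour and Bertrand \cite{DB} bounded these moments, and Caines and
Zhang \cite{CZ} bounded their time averages. Recently Guo \cite{G}, using a
different controller, characterized mean square stabilizability when the chain
is irreducible and the regimes are distinguishable.

The pathwise result is due to Bercu, Dufour, and Yin \cite[Theorem 4.8]{BDY}.
Under an algebraic condition on the Riccati solutions, they proved that the
averaged feedback gives $\limsup_{t\to\infty}t^{-1}\log|X(t)|\le0$ almost surely
(a.s.). Their proof applies the generator of the joint diffusion of the state
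and the filter to a family of logarithmic Lyapunov functions, and takes the
drift estimate from \cite{DB}. Its main difficulty is a martingale with an
unbounded integrand. To handle it, they prove a pathwise bound on the quadratic
variation of the filter and then use the strong law for local martingales.

We show that this martingale need not be estimated at all. We work with the
original equation and take expectations at the exit time of $X$ from a ball.
This time is observable, so only the conditional mean of the drift matters, and
that mean is bounded by completing a square. The result is a maximal inequality,
from which the theorem follows at once. The logarithmic functions, the filter
equation, the quadratic variation bound, and the strong law all drop out.

The ingredients are classical. The function $x'P_ix$ is the usual one for jump
LQ problems \cite{JC}, and it is used with a hidden regime in \cite{G}. Hijab
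\cite{H} views a certainty equivalent feedback as a conditional mean, for an
unknown parameter that is constant in time. The inequality of
Lemma~\ref{drift} is in substance the estimate that \cite{BDY} takes from
\cite{DB}; we prove it in full. Bounding exit probabilities and return times by
stopping a Lyapunov function is the method of Khasminskii \cite{Kh} and Kushner
\cite{Ku}. Our contribution is the observation that these combine into a direct
proof of the pathwise theorem.

Section 2 describes the model, and Section 3 rules out explosion. Section 4
contains the proof of the theorem. Section 5 records some extensions.

\section{Formulation and Preliminary}
\subsection{Problem Setup}
The setting is that of \cite{BDY}. On a filtered probability space, $\al$ is a
Markov chain on $\M=\{1,\dots,m\}$ with rate matrix $\Pi=(\pi_{ij})$, and $W$ is
a standard Brownian motion in $\rr^n$. The state satisfies
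\begin{equation}\label{sys}
dX(t)=[A_{\al(t)}X(t)+B_{\al(t)}U(t)]\,dt+dW(t),\qquad \dE|X(0)|^2<\infty,
\end{equation}
where $A_i\in\rr^{n\times n}$, $B_i\in\rr^{n\times d}$, and $X(0)$, $\al$, $W$
are independent. The control $U$ is adapted to $\F^X_t=\sigma\{X(s):s\le t\}$. A
prime denotes transposition.

\subsection{Preliminary}
Put
\[
\Phi_i(t)=\ind_{\{\al(t)=i\}},\qquad \hP_i(t)=\dP(\al(t)=i\mid\F^X_t).
\]
About the filter $\hP$ we use only this definition. About the chain we use only
the standard decomposition $d\Phi=\Pi'\Phi\,dt+dM$, where $M$ is a square
integrable martingale.

Given symmetric matrices $P_1,\dots,P_m$, we have
$X'P_\al X=\sum_i\Phi_i\,X'P_iX$. Since $X$ is continuous and $\Phi$ has finite
variation, It\^o's product rule gives
\begin{equation}\label{ito}
d(X'P_\al X)=g_\al(X,U)\,dt+2X'P_\al\,dW+\sum_iX'P_iX\,dM_i,
\end{equation}
where
\begin{equation}\label{g}
g_i(x,u)=2x'P_i(A_ix+B_iu)+\sum_j\pi_{ij}\,x'P_jx+\tr P_i .
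\end{equation}

\section{Regularity}
Because the noise is additive, explosion can be excluded path by path.

\begin{prop}\label{reg}
If $|U(t)|\le c(1+|X(t)|)$ for a constant $c$, then a.s.\ $X$ does not explode
in finite time.
\end{prop}

\begin{proof}
The drift in \eqref{sys} has norm at most $L(1+|X|)$ for a constant $L$. By
Gronwall's inequality,
$1+|X(t)|\le\big(1+|X(0)|+\max_{s\le t}|W(s)|\big)e^{Lt}$.
\end{proof}

\section{Stabilization}
\begin{defn}[\cite{BDY}]
A feedback \emph{stabilizes the system almost surely} if the resulting state
satisfies
\[
\limsup_{t\to\infty}\frac1t\log|X(t)|\le0\qquad\text{a.s.}
\]
\end{defn}

Let $Q\in\rr^{n\times n}$ and $R\in\rr^{d\times d}$ be symmetric, with $R$
positive definite. Throughout this section, $P_1,\dots,P_m$ are symmetric
positive definite solutions of the Riccati equations
\begin{equation}\label{ric}
A_i'P_i+P_iA_i-P_iB_iR^{-1}B_i'P_i+\sum_j\pi_{ij}P_j+Q=0,\qquad i\in\M,
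\end{equation}
and for some $\delta\ge0$,
\begin{equation}\label{hyp}
Q-\tfrac12(P_iB_i-P_jB_j)R^{-1}(P_iB_i-P_jB_j)'\ \ge\ \delta I_n,
\qquad i,j\in\M .
\end{equation}
The feedback is
\begin{equation}\label{fb}
U(t)=-R^{-1}\sum_i\hP_i(t)B_i'P_iX(t).
\end{equation}
Our statements apply to every solution of the closed loop \eqref{sys},
\eqref{fb}. By Proposition~\ref{reg}, such a solution does not explode.

The hypotheses of \cite[Theorem 4.8]{BDY} correspond to the case $\delta>0$. The
additional matrix inequality assumed there serves only to guarantee that the
$P_i$ exist.

\subsection{Auxiliary Results}
Set
\[
K=\max_i\tr P_i,\qquad \lambda=\min_i\lambda_{\min}(P_i)>0,\qquad
v_0=\dE[X(0)'P_{\al(0)}X(0)]<\infty .
\]
The first lemma is purely algebraic.

\begin{lem}\label{drift}
Let $x\in\rr^n$ and let $\ph$ be a probability vector on $\M$. Put
$u_i=-R^{-1}B_i'P_ix$ and $u=\sum_i\ph_iu_i$. Then
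\[
\sum_i\ph_i\,g_i(x,u)\le K-\delta|x|^2 .
\]
\end{lem}

\begin{proof}
Write $|w|_R^2=w'Rw$. Substituting \eqref{ric} into \eqref{g} and completing the
square, we get
\[
g_i(x,u)=|u_i|_R^2-2u_i'Ru-x'Qx+\tr P_i\le|u_i-u|_R^2-x'Qx+K .
\]
Condition \eqref{hyp} says that $\frac12|u_i-u_j|_R^2\le x'Qx-\delta|x|^2$.
A variance is half the mean square distance between two independent copies, so
\[
\sum_i\ph_i|u_i-u|_R^2=\frac12\sum_{i,j}\ph_i\ph_j|u_i-u_j|_R^2
\le x'Qx-\delta|x|^2 .
\]
Average the first display with the weights $\ph_i$ and insert the second.
\end{proof}

For $r>0$, let $\tau_r=\inf\{t\ge0:|X(t)|\ge r\}$. Since $X$ is continuous, this
is an $(\F^X_t)$-stopping time.

\begin{lem}\label{stop}
For every bounded $(\F^X_t)$-stopping time $\tau\le\tau_r$,
\begin{equation}\label{key}
\lambda\,\dE|X(\tau)|^2\le v_0+\dE\int_0^\tau\big(K-\delta|X(s)|^2\big)\,ds .
\end{equation}
\end{lem}

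\begin{proof}
All integrands in \eqref{ito} are bounded on $(0,\tau]$, because $|X|\le r$
there. The two stochastic integrals therefore have mean zero at $\tau$, and
\[
\lambda\,\dE|X(\tau)|^2\le\dE[X(\tau)'P_{\al(\tau)}X(\tau)]
=v_0+\int_0^\infty\dE\big[\ind_{\{s<\tau\}}\,g_{\al(s)}(X(s),U(s))\big]\,ds .
\]
The variables $\ind_{\{s<\tau\}}$, $X(s)$, and $U(s)$ are $\F^X_s$-measurable.
Conditioning on $\F^X_s$ thus replaces $g_{\al(s)}$ by $\sum_i\hP_i(s)g_i$ in
the last expectation. Now apply Lemma~\ref{drift} with $x=X(s)$ and
$\ph=\hP(s)$, for which $u=U(s)$ by \eqref{fb}.
\end{proof}

\subsection{Stabilization}
\begin{thm}\label{main}
Under \eqref{ric} and \eqref{hyp}, the feedback \eqref{fb} stabilizes the system
almost surely. More precisely, $|X(t)|=O(\sqrt t\,\log t)$ a.s.\ as
$t\to\infty$.
\end{thm}

\begin{proof}
Take $\tau=\tau_r\wedge T$ in \eqref{key}. Since $|X(\tau)|\ge r$ on
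$\{\tau_r\le T\}$, we obtain
\[
\dP\Big(\max_{t\le T}|X(t)|\ge r\Big)\le\frac{v_0+KT}{\lambda r^2}.
\]
For $T=2^k$ and $r=k2^{k/2}$, the right side is at most $(v_0+K)/(\lambda k^2)$,
which is summable. By the Borel--Cantelli lemma, a.s.\ for all large $k$ and all
$t\in[2^{k-1},2^k]$,
\[
|X(t)|\le k2^{k/2}\le\sqrt{2t}\,\log_2(2t).
\]
In particular, $\limsup_{t\to\infty}t^{-1}\log|X(t)|\le0$ a.s.
\end{proof}

\begin{rem}
The theorem is phrased in \cite{BDY} for the equivalent, completely observed
form of \eqref{sys},
\[
dX=\bar c\,dt+dV,\qquad d\hP_i=(\Pi'\hP)_i\,dt+\hP_i\,(c_i-\bar c)'\,dV .
\]
Here $c_i=A_iX+B_iU$, $\bar c=\sum_i\hP_ic_i$, and $V$ is the innovation
Brownian motion. The process $X$ is the same, so nothing more has to be proved.

One may also take these equations as the definition of the system, with $V$ any
Brownian motion and $\hP$ a process of probability vectors. By the product rule,
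$\sum_i\hP_iX'P_iX$ then has drift
\[
\sum_i\Big[\hP_i(2X'P_i\bar c+\tr P_i)+(\Pi'\hP)_iX'P_iX
+2\hP_iX'P_i(c_i-\bar c)\Big]=\sum_i\hP_i\,g_i(X,U).
\]
Stopping at $\tau$ and applying Lemma~\ref{drift} gives \eqref{key} with
$v_0=\dE\sum_i\hP_i(0)X(0)'P_iX(0)$. Hence Theorem~\ref{main} holds under this
reading as well.
\end{rem}

The same inequality gives positive recurrence with respect to a large ball;
compare \cite[Corollary 4.10]{BDY}.

\begin{cor}
Suppose that $\delta>0$, and let
$\sigma=\inf\{t\ge0:|X(t)|^2\le(K+1)/\delta\}$. Then $\dE\sigma\le v_0$.
\end{cor}

\begin{proof}
Before time $\sigma$, the integrand in \eqref{key} is at most $-1$. Thus
$\dE[\sigma\wedge\tau_r\wedge T]\le v_0$. Let $r,T\to\infty$, noting that
$\tau_r\to\infty$ by Proposition~\ref{reg}.
\end{proof}

\section{Further Remarks}
We have derived almost sure stabilization, with a growth rate, from the single
inequality \eqref{key}. We do not claim that the rate is optimal. The proof also
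shows that several assumptions can be relaxed.

\begin{itemize}
\item The rate matrix $\Pi$ was arbitrary. Irreducibility, whose removal is
raised as a question in \cite[Section 5]{BDY}, is therefore unnecessary.

\item It is enough that the left side of \eqref{ric} be negative semidefinite.
Moreover, the factor $\frac12$ in \eqref{hyp} can be lowered to
$\frac{m-1}{2m}$. Indeed, the diagonal terms of the double sum in the proof of
Lemma~\ref{drift} vanish, and $\sum_{i\ne j}\ph_i\ph_j\le1-\frac1m$.

\item Since the filter equation is not used, the observations may form any
subfiltration of the underlying filtration to which $X$ is adapted, with $\hP$
conditioned accordingly. The noise may also be replaced by
$\Sigma_{\al(t)}\,dW(t)$, with possibly singular matrices $\Sigma_i$. The proof
applies to any solution of the resulting closed loop, with
$K=\max_i\tr(\Sigma_i'P_i\Sigma_i)$.
\end{itemize}

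\end{document}
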